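# Decay of surface islands of arbitrary shape under the Gibbs-Thomson effect

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Gibbs-Thomson decay law for a circular island is extended to islands whose shape is arbitrary and evolves freely. Interface transfer, diffusion, and incorporation at an outer boundary are all retained. For isotropic edges and an absorbing outer boundary, it is proved that no arrangement of small islands outlives the centered circular island with the same total perimeter. With a matching lower bound, this brackets the lifetime of an island by its area and perimeter in every kinetic regime. For anisotropic edges, a simply connected island is shown to follow the circular law with an error no greater than a multiple of its shape relaxation time. The laws $A\propto(t_0-t)^n$, with $n=2/3$ or $1$, are thereby obtained with their prefactors without prescribing the shape. The results apply to classical solutions of the continuum model.

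## I. INTRODUCTION

Growth and sputtering leave a crystal surface covered with monolayer islands. Their edges cost free energy, so small islands lose atoms and eventually vanish. The time this takes decides whether a nanostructure is stable, and measured decays are a standard source of step energies and diffusion barriers [1].

The classical ripening theories treat ensembles of round clusters [2]. McLean *et al.* [3] treated one circular island of radius $r$ inside a concentric boundary of radius $R$. Atoms detach with coefficient $K_i$, diffuse with coefficient $D$, and cross the outer boundary with coefficient $K_b$. With the Gibbs-Thomson (GT) relation linearized, their result is

$$\dot r=-\frac{C(r)}{r^2},\qquad \frac1{C(r)}=\frac1{K_ir}+\frac{\ln(R/r)}{D}+\frac1{K_bR}.\tag{1}$$

Here and below, time is multiplied by $\rho_\infty^{\rm eq}\gamma\Omega^2/k_BT$, where $\rho_\infty^{\rm eq}$ is the adatom density at a straight step, $\gamma$ the edge free energy, and $\Omega$ the atomic area. The remaining lifetime $t_0-t$ is

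$$\Theta(r)=\int_0^r\frac{s^2\,ds}{C(s)}=\frac{r^2}{2K_i}+\frac{r^3}{3D}\Big(\ln\frac Rr+\frac13\Big)+\frac{r^3}{3K_bR}.\tag{2}$$

The three terms give the "interface-transfer limited," "diffusion limited," and "outer-boundary limited" cases.

Real islands are seldom circular. Later analyses allow other prescribed shapes, such as the equilibrium shape [4], and treat strongly anisotropic surfaces [5]. For freely evolving shapes, the strongest results concern pure interface transfer, which is motion by curvature. There the area of a simple curve falls at a constant rate and the curve becomes round [6]. Choi *et al.* [7] recently proved, in every dimension, that the sphere lives longest at given surface area.

Diffusion makes the motion nonlocal and removes the comparison principle. Dallaston and McCue [8] studied shrinking shapes in a related Hele-Shaw problem by stability analysis and computation. At conserved area, Julin *et al.* [9] proved exponential relaxation with diffusion on both sides of the interface, and Kim and Kwon [10] did so for anisotropic motion by curvature. To our knowledge, no sharp lifetime bound is known at finite $D$, and Eq. (2) has not been derived for general shapes.

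This paper supplies both. Section II proves sharp upper and lower bounds on the lifetime, Eqs. (14) and (16). Section III treats anisotropic edges and derives the decay law with a controlled error, Eq. (28). Section IV extracts the three limiting cases. It also extends the upper bound to the full exponential GT relation, to pits, and to three dimensional clusters.

## II. THEORY FOR DECAY OF ISLANDS OF ARBITRARY SHAPE

### A. The driving force and the dissipation

The islands occupy a set $E$ with smooth edge $\Gamma$, and $S$ is the rest of the disk $|\mathbf x|<R$. We suppose that $E$ stays within $|\mathbf x|\le\lambda R$ for some $\lambda<1$. Let $\mathbf n$ be the outward normal of $E$, $\theta$ its angle, and $\mathbf t$ the tangent.

The edge free energy is $\gamma\sigma(\theta)$, with $\sigma$ smooth, $\sigma>0$, and $\sigma+\sigma''>0$. The constant $\gamma$ is chosen so that the equilibrium (Wulff) shape of $\sigma$ has area $\pi$. The weighted curvature is $\kappa=(\sigma+\sigma'')\,d\theta/ds$.

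In terms of the scaled supersaturation $u=(\rho/\rho_\infty^{\rm eq}-1)k_BT/\gamma\Omega$, the quasi-steady model behind Eq. (1) is

$$\nabla^2u=0\ \text{ in }S,\qquad J=-D\partial_nu=K_i(\kappa-u)\ \text{ on }\Gamma,\qquad -D\partial_ru=K_bu\ \text{ at }R.\tag{3}$$

The edge recedes at speed $J$. The values $K_i=\infty$ and $K_b=\infty$ are allowed, and mean $u=\kappa$ and $u=0$ respectively. Edge diffusion may be added, since it conserves area and does not raise the free energy.

We measure size by an area radius $a$ and a perimeter radius $p$:

$$\pi a^2=A,\qquad 2\pi p=\oint_\Gamma\sigma\,ds.\tag{4}$$

Wulff's theorem gives $p\ge a$, with equality only for the equilibrium shape. The total current is $2\pi j$, where $j=-a\dot a$. Green's identity gives

$$-2\pi\dot p\ \ge\ \oint_\Gamma\kappa J\,ds=Q\equiv K_i\oint_\Gamma(\kappa-u)^2+D\int_S|\nabla u|^2+K_b\oint_Ru^2 .\tag{5}$$

We consider classical solutions. In this section islands may split, merge, or vanish at finitely many instants, provided $a$ is continuous and $p$ does not jump upward. The area reaches zero at $t_0$.

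For a divergence-free field $\mathbf X$ in $S$,

$$\oint_\Gamma\kappa X_n=\oint_\Gamma(\kappa-u)X_n-\int_S\mathbf X\cdot\nabla u+\oint_RuX_r .$$

The Cauchy-Schwarz inequality then gives a form of Thomson's principle:

$$\Big(\oint_\Gamma\kappa X_n\Big)^2\le Q\,\mathcal R,\qquad \mathcal R=\frac1{K_i}\oint_\Gamma X_n^2+\frac1D\int_S|\mathbf X|^2+\frac1{K_b}\oint_RX_r^2 .\tag{6}$$

We now construct one trial current $\mathbf X$ that controls all three resistances. For the rest of this section $\sigma=1$, and $E$ may have any number of components and holes.

### B. The resistance to interface transfer

Let $g$ be harmonic in the unbounded region outside $E$, with $g=0$ on its boundary and $g=\ln(|\mathbf x|/c)+o(1)$ at infinity. The length $c$ is the logarithmic capacity of $E$, and $d\omega=|\nabla g|\,ds/2\pi$ is a probability measure on $\Gamma$, the harmonic measure [11]. Set $g=0$ in any holes. Near the islands we take $\mathbf X=\nabla g$, and define a length $\ell$ by

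$$\oint_\Gamma|\nabla g|^2ds=\frac{2\pi}{\ell}.\tag{7}$$

The same length controls the driving force. The argument is a planar counterpart of the monotonicity formulas of Agostiniani and Mazzieri [12].

Locally $w=e^g|\nabla g|$ equals $|\phi'(z)|$, where $\phi=e^{g+ig^*}$ and $g^*$ is conjugate to $g$. Hence $w$ is subharmonic. At infinity $\phi'=1/c+O(z^{-2})$, so $\nabla w$ carries no flux there. It follows that $\oint_\Gamma\partial_nw\le0$.

On $\Gamma$, Laplace's equation reads $\partial_n^2g=-\kappa\,\partial_ng$, so $\partial_nw=|\nabla g|^2-\kappa|\nabla g|$. Therefore

$$\oint_\Gamma\kappa|\nabla g|\,ds\ge\frac{2\pi}{\ell}.\tag{8}$$

We also need three comparisons:

$$\ell\le c,\qquad \ell\le p,\qquad\text{and}\quad c\le p\ \text{ if $E$ is connected}.\tag{9}$$

The first is the mean value inequality $w(\infty)\le\int w\,d\omega$. The second is Cauchy-Schwarz applied to $\oint|\nabla g|=2\pi$. For connected $E$, $\phi$ is a conformal map, so $1/w$ is also subharmonic, and its mean value inequality gives the third.

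### C. The resistance to diffusion

For $|z|>\lambda R$ the multipole expansion of $g$ is

$$g=\ln\frac{|z|}{c}-\mathrm{Re}\sum_{k\ge1}\frac{m_k}{k}\Big(\frac Rz\Big)^k,\qquad m_k=\int\Big(\frac{z'}{R}\Big)^kd\omega(z'),\tag{10}$$

with $|m_k|\le\lambda^k$. For $\lambda R<r\le R$, Green's identity gives

$$\frac1{2\pi}\int_{S\cap\{|\mathbf x|<r\}}|\nabla g|^2=\ln\frac rc-\sum_k\frac{|m_k|^2}{2k}\Big(\frac Rr\Big)^{2k}.\tag{11}$$

If $K_b=\infty$, we use $\mathbf X=\nabla g$ throughout $S$. The diffusion term of $\mathcal R$ is then at most $2\pi\ln(R/c)/D$, wherever the islands lie.

### D. The resistance at the outer boundary

For finite $K_b$ we make the outgoing current uniform. On the circle of radius $r$, $g^*=\varphi+\sum_k\psi_k(\varphi)$, where $\varphi$ is the polar angle and $\psi_k$ is a sinusoid of amplitude $|m_k|(R/r)^k/k$. For $r<|\mathbf x|<R$, let $\mathbf X$ have the stream function

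$$\varphi+\sum_k\psi_k(\varphi)\,\frac{\sinh[k\ln(R/|\mathbf x|)]}{\sinh[k\ln(R/r)]}.$$

The normal current is continuous at $r$ and equals $1/R$ at $R$. Adding the contribution of this annulus to Eq. (11) yields

$$\frac1{2\pi}\int_S|\mathbf X|^2=\ln\frac Rc+\sum_k\frac{|m_k|^2}{k\,[1-(r/R)^{2k}]}.$$

As $r\to\lambda R$, the sum is at most $-\ln(1-\lambda^2)/(1-\lambda^2)$. We therefore define

$$R_+=R(1-\lambda^2)^{-1/(1-\lambda^2)},\qquad R_-=R(1-\lambda^2),$$

except that $R_+=R$ when $K_b=\infty$. Let $C_\pm$ and $\Theta_\pm$ denote Eqs. (1) and (2) with $R_\pm$ inside the logarithm only. Since $\ell\le c$, in both cases

$$\mathcal R\le 2\pi/C_+(\ell).\tag{12}$$

### E. The total dissipation and the island lifetime

Equations (5), (6), (8), and (12) give $-\dot p\ge C_+(\ell)/\ell^2$. The function $r^2/C_+(r)$ increases for $r\le R/\sqrt e$, and $\ell\le p$. Thus, if $p\le R/\sqrt e$,

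$$-\dot p\ge C_+(p)/p^2.\tag{13}$$

Equivalently $d\Theta_+(p)/dt\le-1$, and integration gives the "perimeter bound"

$$\boxed{\,t_0-t\le\Theta_+(p)\,}.\tag{14}$$

For $K_b=\infty$ the centered circle attains this bound, and nothing else does. Indeed, equality forces every $m_k$ to vanish, so that $g$ is radial, and forces $\ell=p$, so that there are no holes.

A lower bound holds when $E$ stays connected and $p\le R_-/e$. The idea of limiting mass transport by the available free energy is familiar from Ref. [13].

By Cauchy-Schwarz, the first and third terms of $Q$ are at least $2\pi j^2/K_ip$ and $2\pi j^2/K_bR$. For the second term, let $\chi$ be harmonic in $S$, equal to 1 on $\Gamma$ and 0 at $R$. Then $2\pi j=D\int\nabla u\cdot\nabla\chi$.

The quantity $2\pi/\int|\nabla\chi|^2$ is the least Green energy of a unit charge on $E$, and $\ln(1/c)$ is its least logarithmic energy [11]. The Green function of the disk obeys

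$$\ln\frac{|R^2-z\bar z'|}{R|z-z'|}\ge\ln\frac{R_-}{|z-z'|}\qquad(z,z'\in E).$$

Hence $2\pi/\int|\nabla\chi|^2\ge\ln(R_-/c)\ge\ln(R_-/p)$. The second term of $Q$ is therefore at least $2\pi j^2\ln(R_-/p)/D$, and altogether

$$(a\dot a)^2\le-\dot p\;C_-(p).\tag{15}$$

The function $r/C_-(r)$ increases for $r\le R_-/e$, and $a\le p$. Consequently

$$\Big|\frac{d\Theta_-(a)}{dt}\Big|=\frac{a}{C_-(a)}|a\dot a|\le\frac{p}{C_-(p)}\sqrt{-\dot p\,C_-(p)}=\sqrt{-\frac{d\Theta_-(p)}{dt}}.$$

Integrating to $t_0$ and applying Cauchy-Schwarz gives the "lifetime bracket"

$$\boxed{\,\frac{\Theta_-(a)^2}{\Theta_-(p)}\le t_0-t\le\Theta_+(p)\,}.\tag{16}$$

For a circle, both sides reduce to Eq. (2), apart from the relative change $O(\lambda^2)$ of $R$ inside the logarithm.

## III. RELAXATION OF THE SHAPE AND THE DECAY LAW

The bracket is wide when $p/a$ is large. We now show that the area alone fixes the lifetime when the shape relaxes faster than the island decays.

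Let $\sigma$ be anisotropic, with extreme values $\sigma_\pm$. Consider one smooth, simply connected island during $t_1\le t\le t_2$, and take $\lambda=1/2$. Its edge length $P$ is at most $L\equiv2\pi p/\sigma_-$. Assume that $L\le R/4e$ and $p/a\le M$ at time $t_1$, where $M$ is arbitrary.

The symbols $\lesssim$, $O(\cdot)$, and $\Lambda$ involve constants depending only on $\sigma_\pm$ and $M$.

### A. Near and far resistances

Let $\mathbf x_0$ be the center of a largest disk inscribed in $E$, and let $B$ be the disk of radius $L$ about $\mathbf x_0$. The island lies within $L/2$ of $\mathbf x_0$. Define

$$Z(p)=\frac{\ln(R/4L)}{D}+\frac1{K_bR},\qquad \mu=Zj,\qquad V=-\dot p-Zj^2 .\tag{17}$$

Note that $DZ\ge1$. The current $2\pi j$ crosses the annulus $L<|\mathbf x-\mathbf x_0|<R/4$ and the outer boundary. By Cauchy-Schwarz it dissipates at least $2\pi Zj^2$ there. Thus

$$2\pi V\ge K_i\oint_\Gamma(\kappa-u)^2+D\int_{B\setminus E}|\nabla u|^2+D\int_{S'}|\nabla u|^2,\tag{18}$$

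where $S'$ is the part of the terrace beyond the annulus.

Let $m$ be the mean of $u$ on $\partial B$. The circular mean of $u$ falls by exactly $j\ln(R/4L)/D$ across the annulus, and the mean at $R$ is $j/K_bR$. By the Poincaré and trace inequalities, the means on the two boundaries of $S'$ differ by $O(\sqrt{V/D})$. Hence

$$|m-\mu|\lesssim\sqrt{V/D}.\tag{19}$$

We introduce the shape relaxation time $\tau$ and four dimensionless variables:

$$\tau=\frac{p^3}{D}+\frac{p^2}{K_i},\qquad \eta=\frac{\tau}{Zp^3},\qquad \epsilon^2=\frac{V\tau}{p},\qquad N=\mu p,\qquad y=\ln\frac pa.\tag{20}$$

Here $\eta$ is the ratio of the near resistance to the far resistance. Equation (18) implies

$$\Delta\equiv\oint_\Gamma|\kappa-u|+\int_{B\setminus E}|\nabla u|\lesssim\epsilon.\tag{21}$$

### B. The exclusion of screened inlets

Adatoms diffuse only outside the island, so $u$ in a narrow inlet could differ greatly from $m$ at little cost. A balance of forces rules out such inlets when $\Delta<\sigma_-/2$.

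The capillarity vector $\boldsymbol\xi=\sigma\mathbf n+\sigma'\mathbf t$ of Hoffman and Cahn [14] lies on the boundary of the Wulff shape. It satisfies $|\boldsymbol\xi|\le\sigma_+$, and $d\boldsymbol\xi=\kappa\,d\mathbf x$ along $\Gamma$.

Suppose a straight chord of direction $\mathbf e$ runs outside the island from $\mathbf x_1\in\Gamma$ to $\mathbf x_2\in\Gamma$. Together with an arc $\Gamma'$ of the edge, it encloses a pocket $U\subset B\setminus E$. Apply Stokes' theorem to $u\,\mathbf e^\perp\!\cdot d\mathbf x$ on $U$. The chord contributes nothing, so

$$\big|\mathbf e^\perp\!\cdot[\boldsymbol\xi(\mathbf x_2)-\boldsymbol\xi(\mathbf x_1)]\big|\le\int_{\Gamma'}|\kappa-u|\,|\mathbf e^\perp\!\cdot\mathbf t|\,ds+\int_U|\nabla u|\le\Delta.\tag{22}$$

Define $\beta$ by $\sin\beta=\sigma_-/2\sigma_+$. Call a ray from $\mathbf x_1\in\Gamma$ *admissible* if its direction $\mathbf e$ is within the angle $\beta$ of $\boldsymbol\xi(\mathbf x_1)$. Then $|\mathbf e^\perp\!\cdot\boldsymbol\xi(\mathbf x_1)|\le\sigma_-/2$. Also $\mathbf e\cdot\mathbf n\ge\sin\beta$, because $\boldsymbol\xi\cdot\mathbf n/|\boldsymbol\xi|\ge\sin2\beta$.

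If $\Delta<\sigma_-/2$, no admissible ray returns to $\Gamma$. To see this, observe the following.

1. The returning rays form an open set among the admissible rays. A tangential first return at $\mathbf x_2$ would give $|\mathbf e^\perp\!\cdot\boldsymbol\xi(\mathbf x_2)|\ge\sigma_-$, contrary to Eq. (22). A transversal return survives small perturbations.
2. They also form a closed set. The return distance is bounded above, and it is bounded away from zero because $\Gamma$ is smooth and $\mathbf e\cdot\mathbf n\ge\sin\beta$.
3. Admissible rays from a point of $\Gamma$ on the boundary of its convex hull do not return.

The admissible rays form a connected family, so the set of returning rays is empty.

Along each admissible ray, $|u(\mathbf x_1)-m|$ is at most the integral of $|\nabla u|$ up to $\partial B$, plus $|u-m|$ at the exit point. Admissible rays of one direction are disjoint, since none returns. Integrate over them with the transverse measure $\mathbf e\cdot\mathbf n\,ds$, and then over directions:

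$$2\beta\sin\beta\oint_\Gamma|u-m|\le2\pi\Big(\int_{B\setminus E}|\nabla u|+\oint_{\partial B}|u-m|\Big).$$

The last term is controlled by the Poincaré and trace inequalities on $L/2<|\mathbf x-\mathbf x_0|<L$. With Eq. (19), we obtain

$$\oint_\Gamma|u-\mu|\,ds\lesssim p\sqrt{V/D}\le\epsilon.\tag{23}$$

### C. The distance from the equilibrium shape

Choose $\epsilon_0$ so that $\epsilon\le\epsilon_0$ implies $\Delta<\sigma_-/2$. For such $\epsilon$, Eqs. (21) and (23) give $\oint|\kappa-\mu|\lesssim\epsilon$. Since $\oint\sigma(\kappa-\mu)\,ds=2\pi(1-N)$, we have $|N-1|\lesssim\epsilon$.

The closed curve $\boldsymbol\xi-\mu\mathbf x$ has length $\oint|\kappa-\mu|$, so its signed area is $O(\epsilon^2)$. That area equals

$$\pi(1-2\mu p+\mu^2a^2)=\pi\big[(1-N)^2-N^2(1-e^{-2y})\big].$$

Decreasing $\epsilon_0$ if necessary, we conclude that

$$|N-1|\lesssim\epsilon,\qquad y\lesssim\epsilon^2.\tag{24}$$

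The second inequality plays the role of the quantitative Alexandrov inequalities of Refs. [9,10].

No bound on $p/a$ has been used so far. At every instant, either $\epsilon>\epsilon_0$ or $N\ge1/2$. Since $-\dot p/p=\epsilon^2/\tau+N^2/Zp^3$, it follows that

$$dt\lesssim(\tau+Zp^3)\,|dp|/p.\tag{25}$$

When $p/a\le2M$, Eq. (24) also holds for $\epsilon>\epsilon_0$. Its second part is then trivial. For the first, Bonnesen's inequality [15] bounds the inradius by $r_{\rm in}\ge A/P\gtrsim p$. With $\mathbf X=(\mathbf x-\mathbf x_0)/|\mathbf x-\mathbf x_0|^2$,

$$2\pi m=\oint_\Gamma\kappa X_n-\oint_\Gamma(\kappa-u)X_n+\int_{B\setminus E}\mathbf X\cdot\nabla u.$$

The first integral equals $\oint\boldsymbol\xi\times d\mathbf X$. Thus $2\pi|m|\le\sigma_+P/r_{\rm in}^2+\Delta/r_{\rm in}$, and Eq. (19) gives $|N|\lesssim1+\epsilon\lesssim\epsilon$.

### D. The decay of the area

As in Gage's treatment of motion by curvature [6], we follow the isoperimetric ratio. While $p/a\le2M$, Eqs. (17) and (24) give

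$$\tau\dot y=-\epsilon^2+\eta N(e^{2y}-N)\le-\epsilon^2+\Lambda\eta\epsilon.\tag{26}$$

Here we used $N(b-N)\le b|b-N|$ with $b=e^{2y}$, together with $y\lesssim\min(1,\epsilon^2)\le\epsilon$.

Fix a small constant $\eta_0$. Let $t_*$ be the first time at which $\eta\ge\eta_0$, or $t_2$ if there is none. Before $t_*$, the ratio $p/a$ cannot reach $2M$. At that value Eq. (24) would bound $\epsilon$ below, and Eq. (26) would give $\dot y<0$.

Now put $\zeta=(y+\eta^2)^{1/2}$, so that $\eta\le\zeta\lesssim\epsilon+\eta$. We have $|d\ln\eta/d\ln p|\le1$, and $\tau|\dot p|/p=\epsilon^2+\eta N^2\lesssim\epsilon^2+\eta$. For small $\eta_0$, Eq. (26) therefore gives $\tau\,d\zeta^2/dt\le-\epsilon^2/2+\Lambda\eta^2$. Dividing by $\zeta$ and enlarging $\Lambda$,

$$\tau\dot\zeta\le-(\epsilon+\eta)/\Lambda+\Lambda\eta.\tag{27}$$

Since $\tau$ decreases, $d(\tau\zeta)/dt\le\tau\dot\zeta$. Equation (25) gives $\int\eta\,dt\lesssim\int\tau\,|dp|/p\le\tau(t_1)$. Integrating Eq. (27) thus yields

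$$\int_{t_1}^{t_*}\epsilon\,dt\lesssim\tau(t_1).$$

The function $\widetilde\Theta(a)=\int_0^aZ(r)r^2dr$ differs from $\Theta(a)$ by $O(\tau)$, and

$$\frac{d\widetilde\Theta(a)}{dt}=-Ne^{-y}\Big(1+\frac{y}{DZ}\Big)=-1+O(\epsilon).$$

Hence $\Theta(a)+t$ changes by $O(\tau(t_1))$ before $t_*$.

If $t_*<t_2$, then $Zp^3\lesssim\tau$ at $t_*$. Equation (25) gives $t_2-t_*\lesssim\tau(t_*)$, and thereafter $0\le\Theta(a)\le\Theta(p(t_*))\lesssim\tau(t_*)$. Combining the two intervals gives the "area law"

$$\boxed{\,\big|\Theta(a(t_1))-\Theta(a(t_2))-(t_2-t_1)\big|\le\Lambda\Big(\frac{p^3}{D}+\frac{p^2}{K_i}\Big)_{t_1}\,}.\tag{28}$$

The constant is independent of $D$, $K_i$, $K_b$, and $R$. It depends on the initial shape only through $M$. Relative to $\Theta(a(t_1))$, the error is $O(\eta(t_1))$.

## IV. LIMITING CASES AND EXTENSIONS

### A. The power law limits

In this subsection the island satisfies the hypotheses of Sec. III until it vanishes.

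In the *outer-boundary limited* case, $K_bR\ll\min(K_ip,\,D/\ln(R/p))$. Then $\eta$ is small and the last term of Eq. (2) dominates. Equation (28) gives

$$A\simeq\pi[3K_bR\,(t_0-t)]^{2/3}$$

for any shape. Anisotropy enters only through the normalization of $\gamma$.

In the *diffusion limited* case we take $K_i=\infty$, so that $\eta=1/DZ$ decreases with time. If $\eta<\eta_0$ initially, then $p/a\le2M$ throughout, and Eq. (28) may be started at any time. This gives $t_0-t=\Theta(a)+O(a^3/D)$, and therefore

$$A\sim\pi\left[\frac{9D\,(t_0-t)}{|\ln(t_0-t)|}\right]^{2/3}\qquad(t\to t_0).\tag{29}$$

Since $\tau\lesssim t_0-t$, the integral $\int dt/\tau$ diverges. Equation (27) then gives $p/a\to1$, so the island approaches the equilibrium shape as it vanishes.

For finite $K_i$ the last stage is *interface-transfer limited*, and the error in Eq. (28) is no longer small. We treat this stage for $\sigma=1$. Suppose that at some time $y\le y_0$ and $p/R$ are below sufficiently small absolute constants.

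The mean of $\kappa-u$ on $\Gamma$ is $j/K_ip$. Add this constant to $u$, and add $1/K_ip$ to $Z$. Equations (18)–(24) and (26) remain valid for the redefined variables. Now $\eta\le1$, and

$$p\sqrt{V/D}=\nu\epsilon,\qquad \nu^2\equiv\frac{p^3}{D\tau}=\frac1{\eta DZ}.$$

When $\eta$ is below a small constant $\eta_1(y_0)$, Eqs. (24) and (26) prevent $y$ from crossing $y_0$. When $\eta\ge\eta_1$, $\nu$ is as small as we wish, because $DZ\ge\ln(R/4L)$. We claim that then $\tau\dot y\le-y+O(\nu)$.

If $\epsilon\ge1$, this follows from $\tau\dot y\le-1+e^{4y}/4$.

If $\epsilon\le1$, put $f=\kappa-u$, so that $\oint f^2\le2\pi\epsilon^2/p$. Filling a pocket increases the area. By the isoperimetric inequality, the arc $\Gamma'$ therefore exceeds its chord by at most $2\pi(p-a)$, and so $\int_{\Gamma'}(\mathbf e^\perp\!\cdot\mathbf t)^2\le4\pi(p-a)$. The middle member of Eq. (22) is then at most $9\sqrt y+O(\nu)<1/2$. The ray argument applies, and gives $\oint|u-\mu|=O(\nu)$ and $N=1+O(\nu)$.

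We now use Hurwitz's Fourier method, as in Ref. [16]. Write the tangent as a complex number, $\mathbf t=\sum_{k\ne0}b_ke^{iks/p}$. The equation $d\mathbf t/ds=i\kappa\mathbf t$ gives $(k-1)b_k=f_k+O(\nu)$ uniformly in $k$, where the $f_k$ are the Fourier coefficients of $pf\mathbf t$. Since $\sum|f_k|^2\le\epsilon^2$,

$$1-e^{-2y}=\sum_{k\ne0,1}\frac{k-1}{k}|b_k|^2=\sum_{k\ne0,1}\frac{|f_k+O(\nu)|^2}{k(k-1)}\le\frac{\epsilon^2}{2}+O(\nu).\tag{30}$$

The identity in Eq. (26) now gives

$$\tau\dot y\le-2(1-e^{-2y})+(e^{2y}-1)+O(\nu)\le-y+O(\nu),$$

as claimed.

Thus $y$ never exceeds $y_0$. As $t\to t_0$ we have $\eta\to1$ and $\nu\to0$, while Eq. (16) gives $\tau\lesssim t_0-t$. Hence $y\to0$, and the two sides of Eq. (16) become asymptotically equal:

$$A\sim2\pi K_i\,(t_0-t).\tag{31}$$

The condition on $y$ is reached from any initial shape if the original $\eta(t_1)$ is small enough. While $a$ halves, $\eta$ grows by at most a factor $2M$. By Eq. (28), this takes a time of order at least $\tau(t_1)/\eta(t_1)$. Equation (27) then leaves $\zeta\lesssim\eta(t_1)$.

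### B. Applications to physical systems

For isotropic edges, Eq. (16) limits the error made by analyzing an island as a circle of equal area. Where $\Theta_\pm\propto r^3$, the true lifetime is within a factor $(p/a)^3$ of that estimate. A perimeter excess of 1% thus changes the lifetime by no more than about 3%.

The perimeter bound does not require the GT expansion, which can fail for small islands [3]. Let $l=\gamma\Omega/k_BT$. The full relation replaces $\kappa$ in Eq. (3) by $(e^{l\kappa}-1)/l$. Write $u=(e^{lv}-1)/l$ and $F(v)=2(e^{lv/2}-1)/l$. Green's identity gives

$$\oint_\Gamma\kappa J=\oint_\Gamma(\kappa-v)J+D\int_S\nabla v\cdot\nabla u+K_b\oint_Rvu.$$

Because $(x-x')(e^x-e^{x'})\ge4(e^{x/2}-e^{x'/2})^2$, this is at least $Q$ evaluated with $F(\kappa)$ and $F(v)$ in place of $\kappa$ and $u$.

Equation (6) did not require $u$ to be harmonic. Jensen's inequality and Eq. (8) give $\int F(\kappa)\,d\omega\ge F(1/\ell)$, and $\ell F(1/\ell)$ decreases with $\ell$. Hence

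$$-\dot p\ge C_+(p)\,F(1/p)^2.\tag{32}$$

This is stronger than Eq. (13), so Eq. (14) persists. For $K_b=\infty$, the right side is the exact rate for a circle multiplied by $(4p/l)\tanh(l/4p)$. That factor exceeds 0.97 whenever $p\ge l$.

For an island in a pit, the linearized equilibrium value at the outer boundary is $u=-1/R$. Adding $1/R$ to both $u$ and $\kappa$ restores Eq. (3) and preserves Eq. (8). Equations (5) and (14), and the size condition for the latter, then hold with $p$ replaced by $p+a^2/2R$.

Finally, consider a smooth three dimensional cluster without cavities, of surface area $4\pi s^2$, with $u\to0$ at infinity. Now $\kappa$ is the sum of the principal curvatures, $\Omega$ is the atomic volume, and $-8\pi s\dot s\ge Q$. Let $h$ be harmonic outside the cluster, equal to 1 on it and 0 at infinity. Put $\oint|\nabla h|=4\pi c$ and $\oint|\nabla h|^2=4\pi q$.

Theorem 1.1 of Ref. [12], with exponent 1, gives $q\ge1$ and $\oint\kappa|\nabla h|\ge8\pi q$. Cauchy-Schwarz gives $c\le s\sqrt q\le sq$. With $\mathbf X=-\nabla h$, Eq. (6) becomes

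$$Q\ge\frac{16\pi q^2}{q/K_i+c/D}\ge\frac{16\pi}{1/K_i+s/D}.$$

For a cluster that remains in this class, integration gives

$$t_0-t\le\frac{s^2}{4K_i}+\frac{s^3}{6D},\tag{33}$$

with equality for the sphere. At $D=\infty$ this is the bound of Ref. [7] for smooth surfaces.

## V. CONCLUSION

The decay law of McLean *et al.* holds well beyond circular geometry. For isotropic edges, the circular lifetime evaluated at the perimeter radius is a sharp upper bound for any arrangement of small islands. A connected island also obeys a matching lower bound.

For anisotropic edges, the lifetime of a simply connected island is the circular value at its area radius, up to a multiple of the shape relaxation time. This establishes both $n=2/3$ laws, with the logarithmic correction in the diffusion limited case. The $n=1$ law follows for isotropic islands that are nearly round or that begin well inside an $n=2/3$ regime.

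These results assume the quasi-steady continuum model and concern its classical solutions. We have not proved that solutions stay smooth or stay away from the outer boundary, and Eq. (28) applies only until an island changes topology. The constant in Eq. (28) has not been evaluated, whereas Eqs. (14) and (16) are fully explicit. A sharp anisotropic form of the perimeter bound remains open.
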